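\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{\bf Large time behavior for the porous medium equation with critical singular density: a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Iagar and S\'anchez on the large time behavior of
$$
|x|^{-2}\partial_tu=\Delta u^m \quad\text{in } \R^N\times(0,\infty),\qquad m>1,\ N\geq3.
$$
When $u_0(0)=0$, the limit is a shock wave. We find it by enclosing the Newtonian potential of the solution between explicit barriers and differentiating in time. When $u_0(0)>0$, the limit is a rarefaction wave, and two barriers for $u^m$ suffice. No compactness argument, gradient estimate or theory of conservation laws is needed. The proofs also apply to bounded data without radial symmetry, and they answer two questions raised by Iagar and S\'anchez.
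\end{abstract}

\section{Introduction}

This note concerns nonnegative solutions of
\begin{equation}\label{eq}
|x|^{-2}\partial_tu=\Delta u^m,\qquad (x,t)\in\R^N\times(0,\infty),
\end{equation}
with $m>1$ and $N\geq3$, and their behavior as $t\to\infty$.

Equations of the form $\varrho(x)\partial_tu=\Delta u^m$ go back to Kamin and Rosenau \cite{KR}. For densities decaying like $|x|^{-\gamma}$, the asymptotics changes at $\gamma=2$, see \cite{RV,KRV}, and the critical case was studied far from the origin by Nieto and Reyes \cite{NR}. For Eq.~\eqref{eq}, Iagar and S\'anchez \cite{IS} found that the global behavior is governed by a conservation law in the variable $\log|x|$, and that the profile depends on the value of the datum at the origin. They treated dimensions one and two in \cite{IS2}.

The proofs in \cite{IS} reduce the radial problem to a porous medium equation with convection on the line. For $u_0(0)=0$, convergence in integral norms is then taken from Lauren\c{c}ot and Simondon \cite{LS}. It is improved to convergence of graphs by a Bernstein estimate and a lemma of Escobedo, V\'azquez and Zuazua \cite{EVZ}. For $u_0(0)>0$, the proof uses a reduction to monotone data, a gradient bound, compactness of rescaled solutions and Kruzhkov's uniqueness theorem. Scaling, compactness and uniqueness are also the basis of the recent treatment of convection-dominated problems with linear diffusion in \cite{DIQ}. Our purpose is to replace all of this by comparison with powers of $|x|$.

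\medskip

\noindent\textbf{Main results.} The initial datum always satisfies
\begin{equation}\label{data}
0\leq u_0\in L^1_2:=L^1(\R^N,|x|^{-2}dx),
\end{equation}
and $u$ is the corresponding strong solution, see Section~\ref{sec.pre}. Let $\omega$ be the area of the unit sphere, and set
$$
b=N-2,\qquad s=-\log|x|,\qquad R(x,t)=\Big(\frac{s_+}{mbt}\Big)^{1/(m-1)}.
$$
Both limit profiles are truncations of $R$.

\medskip

\noindent\textbf{1. The case $u_0(0)=0$.} The hypothesis that matters here is
\begin{equation}\label{mass}
0<M:=\int_{\R^N}|x|^{-N}u_0(x)\,dx<\infty ,
\end{equation}
which forces a continuous datum to vanish at the origin. (If $M=0$, then $u\equiv0$.) Define
$$
A=\frac{M}{b\omega},\qquad h=\Big(\frac{A}{m-1}\Big)^{1/m},\qquad k=mbh^{m-1},\qquad
F=\begin{cases}R,& s\leq kt^{1/m},\\ 0,& s>kt^{1/m}.\end{cases}
$$
Write $y=st^{-1/m}$, $\sigma=x/|x|$ and $\overline u(y,\sigma,t)=t^{1/m}u(x,t)$. In these variables $t^{1/m}F$ is the function $\overline F(y)$ equal to $h(y_+/k)^{1/(m-1)}$ for $y\leq k$ and to $0$ for $y>k$.

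\begin{theorem}\label{th.1}
Assume \eqref{data} and \eqref{mass}, and let $u_0$ be either radially symmetric or bounded. Then the following hold as $t\to\infty$.
\begin{itemize}
\item[(a)] $\overline u\to\overline F$ uniformly in $\{|y-k|\geq\delta\}$ for every $\delta>0$, and $t^{1/m}\|u(t)\|_\infty\to h$.
\item[(b)] The graph of $\overline u(\cdot,\sigma,t)$ converges in the Hausdorff distance, uniformly in $\sigma$, to the graph of $\overline F$ completed by the segment $\{k\}\times[0,h]$.
\item[(c)] For every $p\in[1,\infty)$,
$$
t^{(p-1)/(mp)}\Big(\int_{\R^N}|x|^{-N}|u(x,t)-F(x,t)|^p\,dx\Big)^{1/p}\to0 .
$$
\end{itemize}
\end{theorem}

This contains Theorems 1.1 and 1.3 and Corollary 1.4 of \cite{IS}, in the numbering of the arXiv version. The statement for bounded nonradial data answers Question 3 of \cite[Section 7.2]{IS} affirmatively.

\begin{remark}
Part (b) is convergence in the sense of graphs, as in \cite{EVZ} and \cite[Lemma 4.1]{IS}. The printed Definition 1.2 of \cite{IS} only measures vertical distances and has to be read in this way. Taken literally, it would require uniform convergence on $\{y\neq k\}$, which is impossible for continuous functions. Also, the weighted norm is printed in \cite{IS} without the power $1/p$; part (c) implies that version as well.
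\end{remark}

\noindent\textbf{2. The case $u_0(0)=K>0$.} Now the profile is $E_K=\min\{K,R\}$.

\begin{theorem}\label{th.2}
Assume \eqref{data}. Let $u_0$ be continuous at the origin, with $u_0(0)=K>0$, $u_0\leq K$ and $u_0(x)\to0$ as $|x|\to\infty$. Then $u(x,t)\to K$ as $x\to0$ for every $t>0$, and
$$
\lim_{t\to\infty}\ \sup_{x}|u(x,t)-E_K(x,t)|=0 .
$$
\end{theorem}

This contains Theorems 1.5 and 1.6 of \cite{IS}, and requires neither radial symmetry nor a rate of decay of $u_0$. In Section~\ref{sec.further} we also replace $u_0\leq K$ by boundedness, as conjectured in Question 2 of \cite[Section 7.2]{IS}. We do not revisit the outer expansion \cite[Theorem 1.9]{IS}, which is an adaptation of \cite{NR}.

\medskip

\noindent\textbf{The method and its sources.} The key to Theorem~\ref{th.1} is that $A$ is the value at the origin of the Newtonian potential of $|x|^{-2}u_0$. For this reason, a standard pointwise bound for $u$ by its potential gives the \emph{exact} height of the shock. The height fixes the speed of the shock through a linear maximum principle.

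The tools themselves are known. Potentials for the porous medium equation go back to Pierre \cite{Pi}. Comparison of potentials was used for large time behavior by Kim and McCann \cite{KM}, and for conservation laws by Kim \cite{Kim}. The time monotonicity \eqref{BC} is due to B\'enilan and Crandall \cite{BC}. Combining it with the Green function, as in Lemma~\ref{lem.pot}, is the method of Bonforte and V\'azquez \cite{BV}. The barrier \eqref{up} is a viscous form of the Hopf--Lax bound. The maximum principle approach to rarefaction waves starts with Il'in and Oleinik \cite{IO}, and barriers made of a constant and a power of $|x|$ appear for $N=1$ in \cite{IS2}. What we add is the choice of barriers and the observation that they determine the whole profile.

\medskip

\noindent\textbf{Organization of the paper.} Section~\ref{sec.pre} recalls the notion of solution and proves the comparison principle. Section~\ref{sec.pot} introduces the potential, and Section~\ref{sec.zero} proves Theorem~\ref{th.1}. Section~\ref{sec.K}, which depends only on Section~\ref{sec.pre}, proves Theorem~\ref{th.2}. Section~\ref{sec.further} removes the condition $u_0\leq K$.

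\section{Well-posedness. Functional preliminaries}\label{sec.pre}

Let $\Omega=\R^N\setminus\{0\}$, $Q^*=\Omega\times(0,\infty)$ and $L=|x|^2\Delta$. The equation reads $u_t=Lu^m$, and
\begin{equation}\label{power}
L|x|^\lambda=\lambda(\lambda+b)|x|^\lambda\quad\text{in }\Omega .
\end{equation}
Throughout, $o(1)$ refers to $t\to\infty$ and is uniform in $x$ on the set under consideration.

As in \cite{IS,NR}, a (strong) \emph{solution} is a nonnegative function $u\in C([0,\infty);L^1_2)\cap C(Q^*)$ with $u(0)=u_0$ and the following properties:
\begin{itemize}
\item $u_t,\Delta u^m\in L^1_\loc(Q^*)$, and \eqref{eq} holds almost everywhere;
\item for each $\tau>0$, uniformly in $t>\tau$, $u$ is bounded for $|x|>1$ and is $O(|\log|x||^{1/(m-1)})$ as $x\to0$.
\end{itemize}
Such a solution exists for every datum \eqref{data} by \cite[Theorem 3.1]{NR}. We use only the definition. The growth conditions enter through their immediate consequence $u^m\in L^1_\loc((0,\infty);L^1_2)$, which allows test functions without compact support.

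\begin{lemma}\label{lem.test}
Let $f\in C([0,\infty);L^1_2)$ and $g\in L^1_\loc((0,\infty);L^1_2)$ satisfy $f_t\leq Lg$ in $\mathcal D'(Q^*)$. Let $\varphi\geq0$ be smooth, with $\varphi$, $|x||\nabla\varphi|$ and $L\varphi$ bounded. Then, for $0<t_1<t_2$,
$$
\int|x|^{-2}\big(f(t_2)-f(t_1)\big)\varphi\,dx\leq\int_{t_1}^{t_2}\!\!\int g\,\Delta\varphi\,dx\,dt .
$$
\end{lemma}

\begin{proof}
Take a radially nonincreasing $\zeta\in C_c^\infty(\R^N)$ equal to $1$ near the origin. The inequality holds for $\varphi_n(x)=(\zeta(x/n)-\zeta(nx))\varphi(x)$, which has compact support in $\Omega$. The functions $\varphi_n$ and $L\varphi_n$ are uniformly bounded and converge pointwise in $\Omega$ to $\varphi$ and $L\varphi$. Dominated convergence ends the proof.
\end{proof}

For functions that change sign, $v^m$ means $|v|^{m-1}v$.

\begin{lemma}[Comparison]\label{lem.comp}
Let $v,w\in C(Q^*)$ have $v_t,w_t,\Delta v^m,\Delta w^m\in L^1_\loc(Q^*)$, and suppose that
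$$
v_t-Lv^m\leq w_t-Lw^m\quad\text{a.e. in }\{v>w\}.
$$
Assume that $f=(v-w)_+$ and $g=(v^m-w^m)_+$ belong to the spaces in Lemma~\ref{lem.test}. Then $f_t\leq Lg$ in $\mathcal D'(Q^*)$. If $f(0)=0$, then $v\leq w$.
\end{lemma}

\begin{proof}
Kato's inequality \cite{Ka} states that $\Delta\phi_+\geq\chi_{\{\phi>0\}}\Delta\phi$ whenever $\phi,\Delta\phi\in L^1_\loc$. Hence
$$
f_t=\chi_{\{v>w\}}(v_t-w_t)\leq\chi_{\{v>w\}}L(v^m-w^m)\leq Lg .
$$
Now apply Lemma~\ref{lem.test} with $\varphi=1$ and let $t_1\to0$.
\end{proof}

For $\mu>1$, the function $\mu u(x,\mu^{m-1}t)$ is a solution with datum $\mu u_0\geq u_0$, so it lies above $u$. This is the B\'enilan--Crandall property:
\begin{equation}\label{BC}
t\mapsto t^{1/(m-1)}u(x,t)\quad\text{is nondecreasing for each }x\in\Omega .
\end{equation}

\section{The Newtonian potential}\label{sec.pot}

Let $\Gamma(x)=|x|^{-b}/(b\omega)$ be the fundamental solution of $-\Delta$, and set
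$$
P(x,t)=\int_{\R^N}\Gamma(x-\xi)\,|\xi|^{-2}u(\xi,t)\,d\xi,\qquad P_0=P(\cdot,0),\qquad V=(m-1)\,t\,u^m .
$$
Splitting the integral into a small ball around $x$ and its complement shows that $P$ is continuous in $Q^*$. By Fatou's lemma, $P$ is lower semicontinuous in $\R^N\times[0,\infty)$.

\begin{lemma}\label{lem.pot}
In $Q^*$ we have $LP=-u$ and $P_t=-u^m$. Moreover,
\begin{equation}\label{tangent}
P(x,\mu^{1-m}t)\leq P(x,t)+(\mu-1)V(x,t)\quad\text{for all }\mu>0,\qquad\text{and}\qquad V\leq P .
\end{equation}
\end{lemma}

\begin{proof}
The identity $LP=-u$, in the sense of distributions at each time, follows from the definition. Next, apply Lemma~\ref{lem.test} to $(f,g)=\pm(u,u^m)$ and $\varphi=\Gamma*\psi$, where $0\leq\psi\in C_c^\infty(\Omega)$. This gives
$$
\int\big(P(t_2)-P(t_1)\big)\psi\,dx=-\int_{t_1}^{t_2}\!\!\int u^m\psi\,dx\,dt ,
$$
so $P_t=-u^m$. Consequently
$$
\frac{d}{d\mu}P(x,\mu^{1-m}t)=(m-1)\,t\,\big[\mu^{-1}u(x,\mu^{1-m}t)\big]^m ,
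$$
which is nonincreasing in $\mu$ by \eqref{BC}. Thus $\mu\mapsto P(x,\mu^{1-m}t)$ is concave and lies below its tangent at $\mu=1$. This is the first inequality in \eqref{tangent}. The second follows by letting $\mu\to0$, since $P\geq0$.
\end{proof}

The next lemma is the only place where symmetry or boundedness of the datum is used in Theorem~\ref{th.1}.

\begin{lemma}\label{lem.P0}
Under the hypotheses of Theorem~\ref{th.1}, $P_0$ is continuous in $\R^N$, tends to $0$ at infinity, and satisfies $P_0(0)=A$. Moreover, $P\leq P_0$ in $\R^N\times[0,\infty)$, and $P$ is continuous up to $t=0$.
\end{lemma}

\begin{proof}
The equality $P_0(0)=A$ is the definition of $A$. If $u_0$ is radial, Newton's theorem allows us to replace $|x-\xi|$ by $\max\{|x|,|\xi|\}$ in the integral defining $P_0$. Continuity and decay then follow by dominated convergence, with majorant $|\xi|^{-N}u_0(\xi)$.

If $u_0$ is bounded, replace $|x-\xi|$ by $\max\{|x-\xi|,\delta|\xi|\}$, where $0<\delta<1/2$. The resulting function is continuous and tends to $0$ at infinity for the same reason. The kernel has changed only where $|\xi|\geq|x|/2$ and $|x-\xi|<2\delta|x|$, so the error is at most $C(N)\delta^2\|u_0\|_\infty$. Let $\delta\to0$.

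Finally, $P$ is nonincreasing in time and $P(t)\to P_0$ in $L^1_\loc$ as $t\to0$, so $P(t)\leq P_0$ almost everywhere. Since $P$ is lower semicontinuous and $P_0$ is continuous, the inequality holds everywhere, and $P$ is continuous at $t=0$.
\end{proof}

We shall compare $P$ with barriers by the classical maximum principle, in the following form.

\begin{lemma}\label{lem.max}
Let $W$ be continuous and bounded above in $\Omega\times[0,\infty)$, with $W_t$ and the distribution $LW$ continuous in $Q^*$. Assume that $W\leq0$ for $t=0$ and for $|x|\geq\rho$, for some $\rho>0$. If $W_t\leq D(t)LW$ in $\{W>0\}$ for some $D(t)\geq0$, then $W\leq0$.
\end{lemma}

\begin{proof}
Otherwise, for small $\eta>0$, the function $W-\eta(t+|x|^{-b})$ attains a positive maximum at a point of $Q^*$. There $W>0$ and $W_t=\eta$. Also $LW\leq0$ there, because $|x|^{-b}$ is harmonic and a strictly subharmonic function has no local maximum. This contradicts $W_t\leq D(t)LW$.
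\end{proof}

\section{Asymptotic behavior when $u_0(0)=0$}\label{sec.zero}

We first explain what to expect. If $u$ is close to $F$, then $P_t=-u^m$ suggests that $P$ is close to
$$
\int_t^\infty F^m\,d\tau=\min\{A,G\},\qquad\text{where}\quad G:=(m-1)\,t\,R^m=A\,(y_+/k)^{m/(m-1)} .
$$
We prove this first, and then recover $u$ from \eqref{tangent}. Note that the shock $y=k$ is the level set $G=A$, and that
\begin{equation}\label{scal}
G(x,\mu^{1-m}t)=\mu\,G(x,t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th.1}]
\textbf{Step 1. Two barriers.} Fix $\e\in(0,1)$ and let $\lambda=\e b$. By Lemma~\ref{lem.P0} there is $C=C(\e)>0$ such that
$$
A-\e-C|x|^{\lambda}\leq P_0(x)\leq\e+C|x|^{-\lambda}.
$$
We claim that, in $Q^*$ and for every $a>0$,
\begin{align}
P&\leq(m-1)a^mt+\e+C\exp\big(\lambda[s-(1-\e)mba^{m-1}t]\big),\label{up}\\
P&\geq A-\e-C\exp\big(-\lambda[s-(1+\e)kt^{1/m}]\big).\label{low}
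\end{align}

For \eqref{up}, let $W$ be the left side minus the right side, and let $D=ma^{m-1}$. By \eqref{power}, the exponential solves $H_t=DLH$. Therefore, by Lemma~\ref{lem.pot} and the convexity of $u\mapsto u^m$,
$$
W_t-DLW=-u^m-(m-1)a^m+ma^{m-1}u\leq0 .
$$
Since $W(\cdot,0)\leq0$ and $W\leq P_0-\e$, Lemma~\ref{lem.max} gives $W\leq0$.

For \eqref{low}, let $W$ be the right side minus the left side, and let $D(t)=(ht^{-1/m})^{m-1}$. Since $k=mbh^{m-1}$, the exponential again solves $H_t=DLH$. Wherever $W>0$ we have $V\leq P<A=(m-1)h^m$, that is, $u<ht^{-1/m}$. At such points
$$
W_t-DLW=u^m-Du\leq0 .
$$
Since $W(\cdot,0)\leq0$ and $W\leq A-C|x|^\lambda$, Lemma~\ref{lem.max} gives $W\leq0$.

\medskip

\noindent\textbf{Step 2. The limit of the potential.} We show that
\begin{equation}\label{limP}
P=\min\{A,G\}+o(1)\quad\text{in }\Omega .
\end{equation}

\emph{Upper bound.} If $y\geq k$, then $|x|\leq e^{-kt^{1/m}}$, and so $P\leq P_0=A+o(1)$. At a point where $y\leq k$, use \eqref{up} with $a$ defined by $(1-\e)mba^{m-1}t=(y_++\e)t^{1/m}$. This gives
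$$
P\leq A\Big(\frac{y_++\e}{(1-\e)k}\Big)^{m/(m-1)}+\e+Ce^{-\lambda\e t^{1/m}}.
$$
As $\e$ is arbitrary, $P\leq G+o(1)$ in $\{y\leq k\}$.

\emph{Lower bound.} Let $0<\delta<A<A'$. Using \eqref{low} with arbitrarily small $\e$, we get $P\geq A-o(1)$ in $\{G\geq A'\}$. At a point where $\delta\leq G\leq A'$, take $\mu=A'/G\in[1,A'/\delta]$. Then $G(x,\mu^{1-m}t)=A'$ by \eqref{scal}, and the two inequalities in \eqref{tangent} yield
$$
\mu P(x,t)\geq P(x,\mu^{1-m}t)\geq A-o(1).
$$
Thus $P\geq(A/A')G-o(1)$ there. Where $G\leq\delta$, we simply use $P\geq0$. Letting $\delta\to0$ and $A'\to A$ proves \eqref{limP}.

\medskip

\noindent\textbf{Step 3. Pointwise convergence.} By \eqref{tangent}, \eqref{scal} and \eqref{limP}, we have $V\leq\min\{A,G\}+o(1)$ and, for each fixed $\mu>0$,
$$
(1-\mu)V\leq\min\{A,G\}-\min\{A,\mu G\}+o(1).
$$
For $\mu>1$, this gives $V\geq G-o(1)$, and hence $V=G+o(1)$, in $\{G\leq A/\mu\}$. For $\mu<1$, it gives $V=o(1)$ in $\{G\geq A/\mu\}$.

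Now $V=(m-1)\overline u^{\,m}$, $A=(m-1)h^m$, and $G=(m-1)\overline F^{\,m}$ for $y\leq k$. Taking $\mu$ close to $1$ and extracting $m$-th roots, we obtain $\overline u\to\overline F$ uniformly in $\{|y-k|\geq\delta\}$, and $\overline u\leq h+o(1)$ everywhere. Since $\overline F(k-\delta)\to h$ as $\delta\to0$, this proves (a).

\medskip

\noindent\textbf{Step 4. Graphs and integral norms.} By (a), only the strip $|y-k|\leq\delta$ matters for (b). In this strip the continuous function $\overline u(\cdot,\sigma,t)$ stays in $[0,h+o(1)]$, and passes from $\overline F(k-\delta)+o(1)$ to $o(1)$, taking every value in between. The Hausdorff distance is therefore at most $2\delta+h-\overline F(k-\delta)+o(1)$, which proves (b).

Since $|x|^{-N}dx=t^{1/m}dy\,d\sigma$, the quantity in (c) is the norm of $\overline u-\overline F$ in $L^p(\R\times S^{N-1})$. By Lemma~\ref{lem.P0},
$$
\int\overline u=b\omega P(0,t)\leq b\omega A=M,\qquad\text{while}\qquad\int\overline F=\omega\,\frac{m-1}{m}\,hk=M .
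$$
Hence $\int|\overline u-\overline F|\leq2\int(\overline F-\overline u)_+$, which tends to $0$ by (a) and dominated convergence. This is (c) for $p=1$. The other values of $p$ follow because $\overline u\leq h+o(1)$.
\end{proof}

\section{Asymptotic behavior when $u_0(0)=K>0$}\label{sec.K}

The level $a$ of the profile $E_K$ is located at $s=mba^{m-1}t$. This is the speed of transport in the equation linearized at $u=a$, namely $z_t=ma^{m-1}Lz$. By \eqref{power}, the linearized equation has the solutions
$$
H_{a,\lambda}(x,t)=|x|^\lambda e^{m\lambda(b+\lambda)a^{m-1}t}=\exp\big(-\lambda[s-m(b+\lambda)a^{m-1}t]\big),
$$
which travel at almost that speed when $\lambda$ is small. They give barriers for the nonlinear equation on both sides.

\begin{lemma}\label{lem.bar}
Let $u$ be a solution and let $a>0$.
\begin{itemize}
\item[(i)] If $\lambda>0$, $C>0$ and $u_0^m\geq a^m-C|x|^\lambda$, then $u^m\geq a^m-CH_{a,\lambda}$.
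\item[(ii)] If $-b<\lambda<0$, $C\geq0$ and $u_0^m\leq a^m+C|x|^\lambda$, then $u^m\leq a^m+CH_{a,\lambda}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the barrier as $v^m$. In both cases $(v^m)_t=ma^{m-1}Lv^m$ and $Lv^m\leq0$. Thus, where $v>0$,
$$
v_t=(a/v)^{m-1}Lv^m .
$$
In case (i) we have $v\leq a$, so $v_t\leq Lv^m$ in $\{v>0\}$, a set containing $\{v>u\}$. In case (ii) we have $v\geq a$, so $v_t\geq Lv^m$ everywhere. The conclusions follow from Lemma~\ref{lem.comp}.

The integrability assumptions of that lemma are satisfied. In case (i), $v_+$ is bounded and supported in a fixed ball, and $v_t\in L^1_\loc$ because $(v^m)_t$ does not vanish. In case (ii), $(u-v)_+\leq u$ and $(u^m-v^m)_+\leq u^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.2}]
\textbf{Step 1. The value at the origin.} Part (ii) of the lemma, with $a=K$ and $C=0$, gives $u\leq K$. Since $u_0$ is continuous at the origin, the hypothesis of (i) holds for any $a\in(0,K)$ and $\lambda>0$, with a suitable $C$. Letting $x\to0$ in (i) at a fixed time, and then $a\to K$, we obtain $u(x,t)\to K$ as $x\to0$.

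\medskip

\noindent\textbf{Step 2. Uniform convergence.} Since $u_0$ is bounded and tends to $0$ at infinity, the hypothesis of (ii) holds for any $a>0$ and $\lambda\in(-b,0)$, with a suitable $C$. Fix $0<a<a'\leq K$.

Choose $\lambda>0$ with $(b+\lambda)a^{m-1}<b(a')^{m-1}$. Then $H_{a,\lambda}=o(1)$ in $\{s\geq mb(a')^{m-1}t\}$, and (i) gives
$$
u\geq a-o(1)\quad\text{in }\{R\geq a'\}.
$$
Next choose $\lambda\in(-b,0)$ with $(b+\lambda)(a')^{m-1}>ba^{m-1}$. Then $H_{a',\lambda}=o(1)$ in $\{s\leq mba^{m-1}t\}$, and (ii), applied at the level $a'$, gives
$$
u\leq a'+o(1)\quad\text{in }\{R\leq a\}.
$$
Apply these two bounds to consecutive levels $jK/n$, $1\leq j\leq n$, and recall that $0\leq u\leq K$. We get $|u-E_K|\leq2K/n+o(1)$ in $\Omega$. As $n$ is arbitrary, the proof is complete.
\end{proof}

\section{A further result: data with a peak outside the origin}\label{sec.further}

The same tools settle the conjecture in Question 2 of \cite[Section 7.2]{IS}. This section is not needed for Theorems~\ref{th.1} and~\ref{th.2}.

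\begin{proposition}
Theorem~\ref{th.2} remains true if the condition $u_0\leq K$ is replaced by $u_0\in L^\infty(\R^N)$.
\end{proposition}

\begin{proof}
The condition $u_0\leq K$ served only to ensure that $\limsup_{x\to0}u(x,t)\leq K$ and that $u\leq K+o(1)$. We prove these two facts directly. Fix $a>K$, and note that $u\leq B:=\|u_0\|_\infty$ by Lemma~\ref{lem.bar}(ii).

Let $w^m=a^m+C|x|e^{ct}$, with $c=m(N-1)B^{m-1}$ and $C$ so large that $w(\cdot,0)\geq u_0$. Where $u>w$ we have $w<B$, and hence $w_t=(B/w)^{m-1}Lw^m\geq Lw^m$. By Lemma~\ref{lem.comp}, $u\leq w$. Thus $\limsup_{x\to0}u(x,t)\leq a$, which gives the first fact.

For the second, Lemma~\ref{lem.comp} shows that $f=(u-a)_+$ and $g=(u^m-a^m)_+$ satisfy $f_t\leq Lg$. Lemma~\ref{lem.test}, with $\varphi=\Gamma*\psi$ as in Lemma~\ref{lem.pot}, then gives
$$
\int_0^\infty(u^m-a^m)_+\,dt\leq\Gamma*\big(|x|^{-2}(u_0-a)_+\big)\leq C_a\quad\text{in }\Omega .
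$$
The constant $C_a$ is finite because $(u_0-a)_+$ is bounded and has compact support in $\Omega$. Suppose that $u(x,t)\geq\mu^2a$ for some $\mu>1$. By \eqref{BC}, $u(x,\cdot)\geq\mu a$ on $[t,\mu^{m-1}t]$, so
$$
(\mu^{m-1}-1)(\mu^m-1)\,a^m\,t\leq C_a .
$$
Therefore $u<\mu^2a$ in $\Omega$ for all large $t$. Letting $\mu\to1$ and $a\to K$ gives the second fact.
\end{proof}

\end{document}
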